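\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A short proof for sparse moments of step functions]
{A short proof of the breakpoint bound\\ for sparse moments of step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen, Scholten and Vinzant proved that $n-1$ breakpoints are necessary and
sufficient for nonnegative step functions on $[0,1]$ to approximate every
vector of $n$ sparse moments. We give a short proof that uses only calculus
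and Descartes' bound on the number of positive roots of a polynomial.
Sufficiency comes from differentiating at the maximum of one ratio. Necessity
comes from one explicit moment vector and $\lfloor n/2\rfloor$ linear
inequalities.
\end{abstract}

\maketitle

Let $A\subset\N=\{0,1,2,\dots\}$ be finite and nonempty. The \emph{$A$-moments}
of a nonnegative Borel measure $\mu$ on $[0,1]$ are the numbers
$m_a=\int x^a\,d\mu$ for $a\in A$. Write $M(A)\subset\R^A$ for the closure of
the set of all such vectors. Write $M_k(A)$ for the closure of those that come
from a nonnegative step density with at most $k$ breakpoints. This note gives a
new proof of the following result of Rosen, Scholten and Vinzant
\cite[Main Theorem~1]{RSV}.

\begin{mainthm}
The sets $M_k(A)$ and $M(A)$ are equal if and only if $k\geq |A|-1$.
\end{mainthm}

The two directions are Theorems~\ref{thm:upper} and~\ref{thm:lower} below.

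The proof in \cite{RSV}, the only earlier one we know of, goes through the
boundary of $M(A)$. For sufficiency, it shifts the exponents so that $0\in A$,
represents boundary points by atomic measures, replaces atoms by thin steps,
and reduces interior points to boundary points. For necessity, it shows with
Schur polynomials that the proper faces of $M(A)$ are simplicial, parametrizes
a slice of $M_k(A)$ by a polytope, and compares dimensions of semialgebraic
sets. We need none of these steps. Instead, we obtain the required step
function directly from the sign of an extremal polynomial. For the converse,
we write down linear inequalities, each of which forces a whole step to lie
inside a prescribed interval.

The idea behind our first half is classical. It belongs to the $L$-problem of
moments of Markov, Akhiezer and Krein, whose extremal solutions are multiples of
indicator functions of sets $\{p>0\}$; see \cite[Ch.~VII and~IX]{KN} or the
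summary in \cite[Section~2]{Put}. We prove the one fact we need from that theory
in a few lines. In the second half, polynomials with prescribed roots are a
standard tool \cite[Ch.~I]{KS}, and the principle that an interior atom costs
two breakpoints and an atom at an endpoint costs one is from
\cite[Lemma~1.10]{RSV}. We have not seen it derived elsewhere from a finite list
of linear inequalities, as it is here.

Section~\ref{sec:moments} contains the entire proof and relies on no result
from these sources. Section~\ref{sec:coal} records a consequence for population
histories, and Section~\ref{sec:questions} closes with a remark and a question.
We do not revisit the separate theorem of \cite{RSV} on monotone densities.

\section{Moments of step functions}\label{sec:moments}

Let $S_k$ be the set of functions
\[
f=\sum_{j=1}^{k+1}y_j\,{\bf 1}_{(s_{j-1},s_j]},
\qquad 0=s_0<s_1<\dots<s_{k+1}=1,\quad y_j\geq0,
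\]
where values at finitely many points are ignored. We call the intervals
$[s_{j-1},s_j]$ the \emph{steps} of $f$. Thus $M_k(A)$ is the closure of the
set of $A$-moment vectors of $S_k$, and
$M_k(A)\subseteq M_{k+1}(A)\subseteq M(A)$.

Put $n=|A|$, and let $V$ be the $n$-dimensional real vector space spanned by
the monomials $x^a$, $a\in A$. For $q\in V$, write $\|q\|=\max_{[0,1]}|q|$ and
$q^{\pm}=\max(\pm q,0)$. Integrals are over $[0,1]$ and with respect to $dx$
unless marked otherwise.

\begin{lem}[Descartes]\label{lem:roots}
A nonzero $p\in V$ has at most $n-1$ positive roots, counted with multiplicity.
Every list of $n-1$ positive numbers, with repetitions allowed, is exactly the
list of positive roots of some nonzero $p\in V$.
\end{lem}

\begin{proof}
The first claim follows by induction on the number of terms of $p$. A monomial
has no positive root. Otherwise, divide $p$ by its lowest power of $x$ and
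differentiate. This removes one term and, by Rolle's theorem, lowers the number
of positive roots by at most one. For the second claim, the list imposes $n-1$
homogeneous linear conditions on $V$. These have a nonzero solution, and the
first claim leaves no room for further roots.
\end{proof}

\begin{thm}\label{thm:upper}
For every $k\geq n-1$, we have $M_k(A)=M(A)$.
\end{thm}

This will follow from an exact representation by a step function with only
two heights.

\begin{prop}\label{prop:indicator}
Let $\mu$ be a nonnegative Borel measure on $[0,1]$ with finite $A$-moments,
and let $\epsilon>0$. There are $L\geq0$ and a nonzero $p\in V$ such that the
density $L\,{\bf 1}_{\{p>0\}}$ has the same $A$-moments as $\mu+\epsilon\,dx$.
\end{prop}

\begin{proof}
For $q\in V$ put $\ell(q)=\int q\,d\mu+\epsilon\int q$. The set
$K=\{q\in V:\|q\|=1,\ \ell(q)\geq0\}$ is compact and nonempty. Each $q\in K$ has
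$\int q^+>0$, since otherwise $q\leq0$ on $[0,1]$ and $\ell(q)<0$. So the ratio
$\ell(q)/\int q^+$ attains a maximum $L\geq0$ at some $p\in K$. The function
\[
F(q)=L\int q^+-\ell(q)
\]
vanishes at $p$. It is nonnegative on all of $V$, by scaling when
$\ell(q)\geq0$ and trivially when $\ell(q)<0$. Therefore, for each $a\in A$,
\[
0=\frac{d}{dh}\Big|_{h=0}F(p+hx^a)=L\int x^a\,{\bf 1}_{\{p>0\}}-\ell(x^a).
\]
Differentiation under the integral sign is valid because $p$ has finitely many
roots and the difference quotients of $(p+hx^a)^+$ are bounded by $1$ in
absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:roots}, the density $L\,{\bf 1}_{\{p>0\}}$ lies in $S_{n-1}$.
Letting $\epsilon\to0$ shows that the $A$-moment vector of $\mu$ lies in the
closed set $M_{n-1}(A)$. Hence $M(A)\subseteq M_{n-1}(A)\subseteq M_k(A)$.
\end{proof}

For the converse we use polynomials that are negative only on a very short
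interval. Such a polynomial can have negative integral over a step only if the
step is short and meets that interval.

\begin{thm}\label{thm:lower}
Let $n\geq2$, let $r=\lfloor n/2\rfloor$, and let $t_i=2i/n$ for
$1\leq i\leq r$. The vector ${\bf m}=(t_1^a+\dots+t_r^a)_{a\in A}$ lies in
$M(A)$, but it does not lie in $M_k(A)$ for any $k<n-1$.
\end{thm}

\begin{proof}
The vector ${\bf m}$ comes from unit masses at the points $t_i$, so it lies in
$M(A)$. Let $c$ be the minimum of $\int_I|q|$ over all $q\in V$ with $\|q\|=1$
and all closed intervals $I\subset[0,1]$ of length $\frac1{2n}$. By compactness
the minimum is attained, so $0<c\leq\frac1{2n}$. Put $\eta=c/4$.

For each $i$, consider the list
\[
t_1,t_1,\ \dots,\ t_{i-1},t_{i-1},\quad t_i-\eta,\ t_i+\eta,\quad
t_{i+1},t_{i+1},\ \dots,\ t_r,t_r .
\]
If $n$ is even, delete its last entry, which is $1$ or $1+\eta$. The list now
has $n-1$ entries, so by Lemma~\ref{lem:roots} it is the list of positive roots
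of some $p_i\in V$. Scale $p_i$ so that $\|p_i\|=1$ and $p_i(t_i)<0$. The roots
$t_i\pm\eta$ that lie in $(0,1)$ are simple, and all other roots in $(0,1)$ are
double. Hence, within $[0,1]$, the polynomial $p_i$ is negative only on
$(t_i-\eta,t_i+\eta)$.

Suppose that ${\bf m}\in M_k(A)$. Pairing the coefficients of $p_i$ with
${\bf m}$ gives $\sum_j p_i(t_j)=p_i(t_i)<0$. These $r$ strict inequalities
persist near ${\bf m}$, so some $f\in S_k$ satisfies
\[
\int p_i f<0\qquad\text{for all } i=1,\dots,r.
\]
Since $f\geq0$, for each $i$ there is a step $I$ of $f$ with $\int_I p_i<0$.
This step meets $(t_i-\eta,t_i+\eta)$. Its length is less than $\frac1{2n}$,
because
\[
\int_I|p_i|\ =\ \int_I p_i+2\int_I p_i^-\ <\ 4\eta\ =\ c .
\]
So both endpoints of $I$ lie in the open interval
$J_i=(t_i-\frac1n,\,t_i+\frac1n)$.

The intervals $J_1,\dots,J_r$ are disjoint and miss $s_0=0$. If $n$ is even,
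this gives $k+1\geq2r=n$. If $n$ is odd, they also miss $s_{k+1}=1$, which gives
$k\geq2r=n-1$. In both cases $k\geq n-1$.
\end{proof}

This completes the proof of the Main Theorem, since for $n=1$ there is no
$k\in\N$ with $k<n-1$.

\begin{example}
For $A=\{0,1,2\}$, the vector ${\bf m}$ comes from a unit mass at $2/3$. Here
even $\eta=1/6$ works. Indeed, $p=(2x-1)(6x-5)$ satisfies
\[
\int_0^s p=s\bigl(4(1-s)^2+1\bigr)\geq0
\quad\text{and}\quad
\int_s^1 p=(1-s)(2s-1)^2\geq0
\]
for all $s\in[0,1]$. So $5m_0-16m_1+12m_2\geq0$ on $M_1(A)$, whereas this linear
form takes the value $p(2/3)=-1/3$ at ${\bf m}$.
\end{example}

\section{Connection with the coalescence manifold}\label{sec:coal}

For a sample of $N\geq2$ genomes, take
$A=\{\binom i2-1:2\leq i\leq N\}$, so that $n=N-1$. The following facts are
explained in \cite[Section~3]{RSV}, which builds on \cite{BRS}. A change of time
turns a population size history into a function $g$ on $(0,1]$ with the same
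values, and the coalescence vector of the history is the $A$-moment vector of
$g$. Conversely, every positive $g\in S_k$ arises from a piecewise constant
history with at most $k$ changes.

Rosen, Scholten and Vinzant deduce from the Main Theorem that the closed sets of
normalized coalescence vectors, called coalescence manifolds, stop growing
exactly at $k=N-2$. Proposition~\ref{prop:indicator} shows in addition that two
population sizes are enough, with no passage to a limit.

\begin{cor}
Every measurable population history that is bounded above and bounded away from
zero has the same coalescence vector as a history that takes at most two
positive values and changes at most $N-2$ times.
\end{cor}

\begin{proof}
Choose $\epsilon>0$ with $g\geq2\epsilon$, and apply
Proposition~\ref{prop:indicator} to $\mu=(g-2\epsilon)\,dx$. Then $g$ has the
same $A$-moments as the positive function
$\epsilon+L\,{\bf 1}_{\{p>0\}}\in S_{N-2}$.
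\end{proof}

\section{Discussion and open questions}\label{sec:questions}

Section~\ref{sec:moments} never uses that the exponents are integers. The Main
Theorem therefore holds, with the same proof, for every finite nonempty set $A$
of nonnegative real numbers.

The proof of Theorem~\ref{thm:lower} covers $M_{n-2}(A)$ by
$\lfloor n/2\rfloor$ closed half-spaces, none of which contains ${\bf m}$. A
lower bound for the constant $c$ would help to make this separation
quantitative.

\begin{question}
In terms of $A$, how large can the distance from a unit vector in $M(A)$ to
$M_{n-2}(A)$ be?
\end{question}

\begin{thebibliography}{9}

\bibitem{KS}
S.~Karlin and W.~J. Studden,
\emph{Tchebycheff Systems: With Applications in Analysis and Statistics},
Interscience, New York, 1966.

\bibitem{KN}
M.~G. Krein and A.~A. Nudelman,
\emph{The Markov Moment Problem and Extremal Problems},
Translations of Mathematical Monographs 50, American Mathematical Society,
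Providence, 1977.

\bibitem{Put}
M.~Putinar,
\emph{Extremal solutions of the two-dimensional $L$-problem of moments, II},
arXiv:math/9512222, 1995.

\bibitem{BRS}
Z.~Rosen, A.~Bhaskar, S.~Roch, and Y.~S. Song,
\emph{Geometry of the sample frequency spectrum and the perils of demographic
inference}, arXiv:1712.05035, 2017.

\bibitem{RSV}
Z.~Rosen, G.~Scholten, and C.~Vinzant,
\emph{Sparse moments of univariate step functions and allele frequency spectra},
arXiv:2012.14467, 2020.

\end{thebibliography}

\end{document}
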